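\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\NE}{NE}

\title[Almost Fano threefolds from genus one fibrations]{Almost Fano threefolds with del Pezzo fibrations from genus one fibrations}
\author{Claude}
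\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fukuoka proved that ten classes of almost Fano threefolds with del Pezzo fibrations, left open by Jahnke--Peternell--Radloff and Takeuchi, are non-empty.
We give a short proof in which one construction produces all ten.
Its input is a surface fibered in curves of genus one, together with a multisection of degree five.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\C$.
A smooth projective threefold $X$ is \textit{almost Fano} if $-K_X$ is nef and big without being ample.
Suppose that $\rho(X)=2$. Then $X$ has a $K_X$-negative contraction $\vp$ and a $K_X$-trivial contraction $\psi\colon X\to\ol X$.
We are concerned with the situation in which $\vp\colon X\to\P^1$ is a del Pezzo fibration. There are two cases.
In Case (A), $\psi$ contracts a divisor.
In Case (B), $\psi$ is small, and its flop $X^+$ has a $K_{X^+}$-negative contraction $\vp^+$:
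\[\P^1\xleftarrow{\ \vp\ }X\dra X^+\xrightarrow{\ \vp^+\ }V.\]
These threefolds are divided into \textit{classes} according to $(-K_X)^3$ and the types of the contractions. The following is known.
\begin{itemize}
\item Jahnke--Peternell--Radloff \cite{JPR05,JPR11} and Takeuchi \cite{Take22} listed the possible classes. After their work, members were known for all but ten.
\item Fukuoka \cite{Fuk17} treated these ten one at a time. He used six K3 lattices, Mukai's embedding theorem for K3 surfaces, two relative $2$-ray games, and the tables of \cite{JPR05,JPR11,CM13}.
\item Cutrone and Marshburn noticed a gap in two of the ten cases, (B-i-2) and (B-i-3) below. Fukuoka closed it in \cite{Fuk19} by new constructions on the $G_2$-Grassmannian and on the Lagrangian Grassmannian.
\end{itemize}
The purpose of this paper is to prove Fukuoka's theorem by a single construction.

\begin{thm}[\cite{Fuk17,Fuk19}]\label{Mainthm}
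Every row of TABLE \ref{table:A} and TABLE \ref{table:B}, including its Hodge number, is realized by an almost Fano threefold of Picard rank $2$.
Hence no class with a del Pezzo fibration in the classification of \cite{JPR05,JPR11} remains without an example.
\end{thm}

\begin{table}[ht]
\caption{\textbf{Case (A)}}\label{table:A}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Name&degree of $\vp$&$\psi$&$(-K_X)^3$&$\Exc(\psi)$&$h^{1,2}(X)$\\
\hline\hline
(A-1)&6&$(g,d)=(1,6)$&12&$(-K_X)-2F$&2\\ \hline
(A-2)&5&$(g,d)=(1,5)$&10&$(-K_X)-2F$&6\\ \hline
\end{tabular}
\medskip
\caption{\textbf{Case (B)}; here $\vp$ has degree $6$}\label{table:B}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
Name&$V$&$\vp^+$&$(-K_X)^3$&$D_X$&$h^{1,2}(X)$&$(b,t)$\\
\hline\hline
(B-i-1)&$B(4)$&$(g,d)=(1,6)$&8&$3(-K_X)-2F$&3&$(1,2)$\\ \hline
(B-i-2)&$V(10)$&$(g,d)=(1,6)$&6&$2(-K_X)-F$&3&$(2,1)$\\ \hline
(B-i-3)&$V(9)$&$(g,d)=(1,6)$&4&$3(-K_X)-F$&4&$(1,3)$\\ \hline\hline
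(B-ii)&$\P^2$&$\deg\Delta=4$&14&$(-K_X)-F$&2&$(0,2)$\\ \hline\hline
(B-iii-1)&$\P^1$&$dP_6$&12&$(-K_X)-F$&2&$(1,1)$\\ \hline
(B-iii-2)&$\P^1$&$dP_6$&6&$2(-K_X)-F$&4&$(0,4)$\\ \hline
(B-iii-3)&$\P^1$&$dP_6$&4&$3(-K_X)-F$&3&$(3,0)$\\ \hline
(B-iii-4)&$\P^1$&$dP_6$&2&$6(-K_X)-F$&5&$(0,5)$\\ \hline
\end{tabular}
\end{table}

\begin{center}\textbf{Notation for the tables.}\end{center}
\begin{itemize}
\item $F$ is a fiber of $\vp$. The symbols $B(m)$ and $V(g)$ stand for smooth Fano threefolds of Picard rank $1$. The first has index $2$ and $(-K)^3=8m$, and the second has index $1$ and $(-K)^3=2g-2$.
\item The entry $(g,d)$ stands for the blowing-up along a smooth curve $C$ of genus $g$. In TABLE \ref{table:A} we have $-K_{\ol X}.C=d$. In TABLE \ref{table:B}, $-K_V.C$ is $d$ times the index of $V$.
\item The entry $\deg\Delta=4$ stands for a conic bundle with quartic discriminant, and $dP_6$ for a del Pezzo fibration of degree $6$.
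\item $D_X$ is the proper transform of $\Exc(\vp^+)$ if $\dim V=3$, and of $\vp^{+*}\mc O_V(1)$ otherwise.
\item The pair $(b,t)$ is the input of our construction.
\item The arXiv version of \cite{Fuk17} prints $\Exc(\psi)=(-K_X)-F$ in (A-1). This is a misprint, since $(-K_X)^2.\Exc(\psi)$ must vanish.
\end{itemize}

The proof goes as follows.
We start from a surface $S\to\P^1$ whose fibers are integral curves of arithmetic genus one, and embed it in a $\P^2$-bundle as a family of cubics.
We blow up a bisection $B\subset S$ of genus $b$ and a trisection $T\subset S$ of genus $t$.
Then we contract the lines through the two points of $B$ and the conics through all five points.
The result is a del Pezzo fibration $X$ of degree $6$.
An irreducible multisection of degree five gives degree $5$ in the same way.

The main observation is that the integrality of the fibers keeps $S$ away from every flop in this process.
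So $S$ is still embedded in $X$, and the nefness of $-K_X$ can be tested on $S$.
For Case (A) we take the product of an elliptic curve and $\P^1$.
For Case (B) we take a K3 surface. Then $(-K_X)^3=22-6b-4t$ does not depend on $B.T$, and we are free to make $B.T$ large.
After this choice, one inequality shows both that $B$ and $T$ exist and that $-K_X|_S$ is ample, for all $(b,t)$ at once.
Finally, we show that $(-K_X)^3$ and $h^{1,2}(X)$ determine the class.
For (B-i-2) and (B-i-3) this is done by counting flopping curves, using results of Wilson and Namikawa.
Neither Mukai's theorem nor the tables of \cite{JPR05,JPR11,CM13} enter the construction or the identification.

Several ideas come from earlier work.
The fiberwise transformation in degree $5$, and the surface and the curve used for (A-2), are those of \cite{Fuk17}.
In degree $6$, the fiberwise transformation is the classical map from a plane to a quadric (cf. \cite[Lemma~3.1]{Fuk18}) followed by the map used in \cite{Fuk17}.
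The formulas $(-K_X)^3=22-6b-4t$ and $h^{1,2}(X)=b+t$ were found for arbitrary sextic del Pezzo fibrations over $\P^1$ in \cite[Theorem~A]{Fuk18}. They suggested our choice of parameters, and we prove them directly for our examples.
Testing $-K_X$ on a K3 surface with a prescribed lattice is the method of \cite{CM13,ACM17,Fuk17}.
The computation in Lemma \ref{lem:link} is of the kind made in \cite{Take89,JPR11}.

\begin{NaC}
We use the language of \cite{KM98}.
\begin{itemize}
\item A \textit{del Pezzo fibration} is the contraction of a $K$-negative extremal ray of a smooth projective threefold onto a curve. Its \textit{degree} is $K_F^2$ for a general fiber $F$.
\item On every variety over $\P^1$, the letter $F$ denotes a general fiber or its class. A curve is \textit{vertical} if it lies in a fiber.
\item Curves are irreducible and reduced, and $e(\,\cdot\,)$ is the topological Euler number.
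\end{itemize}
\end{NaC}

\section{Preliminaries}
\subsection{Divisors on K3 surfaces}\label{ss:K3}
We need the following standard facts.

\begin{thm}\label{thm:K3}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Corollary~2.9]{Morr84}, \cite[Remark~8.2.13]{Huy16})} Let $\Lambda$ be an even lattice of signature $(1,2)$ and $F\in\Lambda$ a primitive class with $F^2=0$. There is a projective K3 surface $S$ with $\Pic(S)\simeq\Lambda$ on which $F$ is the fiber class of a genus one fibration $S\to\P^1$.
\item \textup{(\cite{SD74})} Let $D$ be a primitive nef class on a K3 surface. Either $|D|$ contains a smooth curve, or $D\sim kE+C$ with $k\ge2$ for curves $E,C$ with $E^2=0$, $C^2=-2$ and $E.C=1$.
\end{enumerate}
\end{thm}

Let $b,t\ge0$ be integers with $6b+4t<22$, and let $\Lambda$ be the lattice
\[\begin{array}{c|ccc}
&F&B&T\\ \hline
F&0&2&3\\
B&2&2b-2&25\\
T&3&25&2t-2
\end{array}\]
We have $F^\perp=\Z F\oplus\Z v$, where $v=3B-2T$ and $v^2=18b+8t-326<-216$. Therefore
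\begin{equation}\label{eq:gap}
w^2<-216\quad\text{for every }w\in F^\perp\setminus\Z F.
\end{equation}
The classes $F$ and $T-B$ span a hyperbolic plane, so $\Lambda$ has signature $(1,2)$.
Let $S_{b,t}\to\P^1$ be a K3 surface given by Theorem \ref{thm:K3}~(1).
It has no reducible fiber because $F^\perp$ contains no class of square $-2$. It has no multiple fiber because $F$ is primitive.
Thus all fibers are integral.

\begin{lem}\label{lem:K3}
Let $D$ be a class on $S_{b,t}$ which is primitive in $\Lambda/\Z F$. Put $d=D.F$, and assume that $2\le d\le6$ and $D^2\ge-2$.
\begin{enumerate}
\item $|D|$ contains a smooth curve.
\item If $d=6$ and $D^2>0$, then $D$ is ample.
\end{enumerate}
\end{lem}
\begin{proof}
For a curve $C$, put $c=C.F$ and $w=cD-dC\in F^\perp$. We claim that
\begin{equation}\label{eq:star}
0<c<d\quad\Longrightarrow\quad D.C\ge2.
\end{equation}
Indeed, $w\notin\Z F$ since $d\nmid c$ and $D$ is primitive modulo $F$.
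If $D.C\le1$, then $w^2\ge-2(c^2+cd+d^2)>-216$, which contradicts \eqref{eq:gap}.

(1) By Riemann--Roch, $D$ is effective.
Suppose that $D.C<0$ for a curve $C$. Then $C$ is a component of $D$ and is not a fiber, so $c=d$ by \eqref{eq:star}.
Hence $D\sim C+kF$ with $k\ge0$. From $C^2+kd<0$ we get $k=0$ and $C^2=-2$, so $C$ is a smooth member of $|D|$.

Suppose next that $D$ is nef. If $D\sim kE+C$ as in Theorem \ref{thm:K3}~(2), then $D.E=1$. So $E$ is not a fiber and $0<E.F\le d/2$, contrary to \eqref{eq:star}.

(2) By (1), $D$ is nef. If $D.C=0$, then $C^2=-2$ by the Hodge index theorem, and $c\ge6$ by \eqref{eq:star}.
Thus $w^2=c^2D^2-72\ge0$. By \eqref{eq:gap} this forces $w\in\Z F$, $c=6$ and $D^2=2$.
Then $D-C\in\Z F$, and $D.(D-C)=2$ is divisible by $6$, which is absurd.
\end{proof}

\subsection{Contractions and flops}
\begin{thm}[\cite{Mori82}; see also \cite{IP99}]\label{thm:Mori}
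Let $\mu\colon Z\to V$ be the contraction of a $K_Z$-negative extremal ray of a smooth projective threefold. Every divisor class of degree zero on the ray comes from $\Pic(V)$, and $\mu$ is one of the following:
\begin{itemize}
\item a del Pezzo fibration;
\item a conic bundle over a smooth surface, whose discriminant $\Delta$ satisfies $\mu_*(K_Z^2)\equiv-4K_V-\Delta$;
\item the contraction of a divisor $D$ to a point, with $(-K_Z).D^2=-2$;
\item the blowing-up of a smooth threefold along a smooth curve $C$ of genus $g$. In this case $h^{1,2}(Z)=h^{1,2}(V)+g$, and the exceptional divisor $D$ satisfies $(-K_Z).D^2=2g-2$ and $(-K_Z)^2.D=-K_V.C+2-2g$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite{Kol89}, \cite[\S6.2]{KM98}}]\label{thm:flop}
The flop of a small $K$-trivial extremal contraction of a smooth projective threefold exists. It is smooth and projective, and has the same Picard rank and Hodge numbers.
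For an effective divisor $D$, every sequence of flops of rays negative on the transforms of $D$ is finite.
\end{thm}

\begin{thm}[{\cite[Chapter~12]{IP99}, \cite{MM81}}]\label{thm:Fano}\leavevmode
\begin{enumerate}
\item Let $V$ be a smooth Fano threefold with $\Pic(V)=\Z H$ and $-K_V=iH$, $i>0$. Then $i\le4$. The number $iH^3$ is $4$ if $i=4$, is $6$ if $i=3$, is at most $10$ if $i=2$, and is at most $22$ if $i=1$.
\item For $g=3,4,8,9,10$ we have $h^{1,2}(V(g))=30,20,5,3,2$ respectively.
\item No smooth Fano threefold of Picard rank $2$ has a del Pezzo fibration of degree $6$.
\end{enumerate}
\end{thm}

\subsection{The number of flopping curves}
This subsection is needed only for (B-i-2) and (B-i-3).
Let $X$ be an almost Fano threefold with $\rho(X)=2$ such that $\psi\colon X\to\ol X$ is small.
Then $\ol X$ is a Gorenstein terminal Fano threefold of Picard rank $1$. In particular, it has isolated hypersurface singularities.
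Let $\ol U$ be a disjoint union of Milnor neighborhoods of the singular points, and put $U=\psi^{-1}(\ol U)$.

\begin{thm}\label{thm:def}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem~11]{Nam97}, \cite{JR11})} $\ol X$ deforms to a smooth Fano threefold $W$ with $\rho(W)=1$ and $(-K_W)^3=(-K_X)^3$.
\item \textup{(\cite{Fri86}, \cite[Proposition~1.1]{Wil97})} The map $U\to\ol U$ has a small deformation $U_s\to\ol U_s$ which, for $s\neq0$, contracts only disjoint $(-1,-1)$-curves $C_1,\dots,C_N$.
\item \textup{(\cite[formula (2.1.1)]{Wil99})} For a divisor $D$ on $X$ with transform $D^+$ on the flop $X^+$, we have $D^3-(D^+)^3=\sum_{j=1}^N(D.C_j)^3$. Here $H^2(U_s,\Z)$ is identified with $H^2(U,\Z)$.
\end{enumerate}
\end{thm}

Wilson works with Calabi--Yau threefolds, but his proofs of (2) and (3) take place on $U$, where the canonical class is trivial in our case too.
For (3), the difference $D^3-(D^+)^3$ is a local intersection number along the exceptional set. It is constant in $s$ because the flop deforms with $U_s$, and a $(-1,-1)$-curve $C$ contributes $(D.C)^3$.
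No deformation of the whole of $X$ is involved.

\begin{lem}\label{lem:count}
We have $N=h^{1,2}(W)-h^{1,2}(X)+1$. If $D$ is $\psi$-ample, then $D^3-(D^+)^3-N$ is a sum of terms from the sequence $0,7,26,63,\dots$ of the numbers $k^3-1$ with $k\geq1$.
\end{lem}
\begin{proof}
Let $M$ be the union of the Milnor fibers of $\ol U$. It can be obtained from $\ol U_s$ by smoothing the $N$ nodes.
A small resolution of a node raises the Euler number by $1$, and a smoothing lowers it by $1$. Hence
\[e(X)-e(W)=e(U)-e(M)=e(U_s)-e(M)=2N.\]
As $e(X)=6-2h^{1,2}(X)$ and $e(W)=4-2h^{1,2}(W)$, we get the formula for $N$.
Relative ampleness is an open condition, so the integers $D.C_j$ are positive. The second assertion now follows from Theorem \ref{thm:def}~(3).
\end{proof}

\section{Constructions}
\subsection{Genus one fibrations with multisections}
In this subsection, $f\colon S\to\P^1$ is a morphism from a smooth projective surface. We assume that every fiber is an integral curve of arithmetic genus one, and that $-K_S\sim\kappa F$ for an integer $\kappa$.
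By adjunction, every section of $f$ has self-intersection $\kappa-2$.
Since the fibers are integral, a divisor which is trivial on general fibers is linearly equivalent to a multiple of $F$.

\begin{defi}
An \textit{$S$-model} is a smooth projective threefold $Z$ over $\P^1$, with connected fibers and with a closed embedding $S\subset Z$ over $\P^1$, such that $-K_Z\sim S+\kappa F$ and $K_F^2>0$.
\end{defi}

\begin{lem}\label{lem:contract}
Let $Z$ be an $S$-model, and let $D\subset Z$ be a prime divisor which meets a general fiber in a $(-1)$-curve.
After finitely many flops of vertical curves disjoint from $S$, the divisor $D$ can be blown down to a section of an $S$-model $Z'$.
Moreover, $\s:=D|_S$ is a section of $f$, and $-K_{Z'}|_S\sim-K_Z|_S+\s$.
\end{lem}
\begin{proof}
Let $\gamma$ be a vertical curve. If $\gamma\subset S$, then $\gamma$ is a whole fiber of $f$, and $-K_Z.\gamma=K_F^2>0$. Otherwise $-K_Z.\gamma=S.\gamma\ge0$.
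So $-K_Z$ is nef and big over $\P^1$, and every vertical $K_Z$-trivial curve is disjoint from $S$.
By the cone and contraction theorems, $\ol{\NE}(Z/\P^1)$ is spanned by finitely many rays, each of which can be contracted.

The divisor $D$ has degree $-1$ on $D\cap F$, so it is negative on one of these rays, say $R$. The curves of $R$ lie in $D$.
If $K_Z.R=0$, they miss $S$. They cannot cover $D$, because $D$ meets $S$.
So $R$ is small, and its flop is again an $S$-model with the same general fiber.
By Theorem \ref{thm:flop}, we reach the case $K_Z.R<0$ after finitely many flops.

Now the contraction $\mu\colon Z\to Z'$ of $R$ is birational. By Theorem \ref{thm:Mori} its exceptional set is a divisor, which must be $D$.
Since $\mu(D)$ dominates $\P^1$, the threefold $Z'$ is smooth and $\mu$ is the blowing-up along a smooth curve. This curve is a section because $D\cap F$ is connected.
A fiber $\ell\simeq\P^1$ of $D\to\mu(D)$ is not a fiber of $f$, and $S.\ell=-K_Z.\ell=1$. So $\ell$ meets $S$ transversally at one point.
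Therefore $\mu$ embeds $S$, and $D|_S$ is a section.
The remaining assertions follow from $K_Z=\mu^*K_{Z'}+D$.
\end{proof}

\begin{prop}\label{prop:main}
Let $L$ be a divisor on $S$ with $L.F=3$. Let $\G\subset S$ be a divisor of one of the following two kinds.
\begin{itemize}
\item[$(\dag_5)$] $\G$ is a smooth curve with $\G.F=5$.
\item[$(\dag_6)$] $\G=B+T$, where $B$ and $T$ are smooth curves with $B.F=2$, $T.F=3$ and $L-T\notin\Z F$ in $\Pic(S)$.
\end{itemize}
In case $(\dag_d)$ there is an $S$-model $X\to\P^1$ which is a del Pezzo fibration of degree $d$.
Its Hodge number $h^{1,2}(X)$ is the sum of the genera of the components of $\G$, and $A:=-K_X|_S$ satisfies
\begin{align*}
(\dag_5)\colon\quad&A^2=20-\G^2,\\
(\dag_6)\colon\quad&A^2=12+6\kappa-3B^2-2T^2\quad\text{and}\quad A\in6L-3B-2T+\Z F.
\end{align*}
\end{prop}
\begin{proof}
A line bundle of degree $3$ embeds an integral curve of arithmetic genus one as a plane cubic. So $L$ embeds $S$ in the $\P^2$-bundle $P=\P(f_*\mc O_S(L))$.
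The class $K_P+S$ is a multiple of $F$ and restricts to $K_S$. Hence $P$ is an $S$-model.

Consider the five points of $\G$ in a general fiber $\P^2$. We claim that no three of them are collinear.
No four are, since they lie on a smooth cubic. So two collinear triples have disjoint complements, and there are at most two such triples. They are permuted by monodromy.
In case $(\dag_5)$, the monodromy group contains a $5$-cycle, whose orbits on triples have length $5$.
In case $(\dag_6)$, it contains a $3$-cycle on $T\cap F$, under which every triple other than $T\cap F$ has an orbit of length $3$. The triple $T\cap F$ is not collinear because $L-T\notin\Z F$. This proves the claim.

Let $Z$ be the blowing-up of $P$ along $\G$ in case $(\dag_5)$. In case $(\dag_6)$, let it be the blowing-up along $B$ and then along the transform of $T$.
Each center is a smooth curve on $S$. So $Z$ is an $S$-model, and $-K_Z|_S\sim-K_P|_S-\G$.
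A general fiber of $Z$ is a del Pezzo surface of degree $4$.
The conics through the five points become $(-1)$-curves, and sweep out a prime divisor $D_1$.
In case $(\dag_6)$, the lines through the two points of $B$ become $(-1)$-curves disjoint from the former ones, and sweep out a prime divisor $D_2$.

Apply Lemma \ref{lem:contract} to $D_1$, and in case $(\dag_6)$ then to the transform of $D_2$. Call the result $X$.
We have contracted as many divisors as we extracted, so $\rho(X)=2$. Thus $X\to\P^1$ is a del Pezzo fibration of degree $d$.
The divisors were contracted to rational curves, so Theorems \ref{thm:Mori} and \ref{thm:flop} give the value of $h^{1,2}(X)$.

It remains to compute $A$. On a general fiber of $f$, the section $\s_j=D_j|_S$ is the residual point of the conic or of the line. Hence $\s_1\sim2L-\G$ and $\s_2\sim L-B$ modulo $\Z F$, while
\[A\sim-K_P|_S-\G+\textstyle\sum_j\s_j .\]
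As $-K_P|_S\sim3L$ modulo $\Z F$, this gives the class of $A$ modulo $\Z F$.
Put $M=\frac13(-K_P|_S)$. Every $\P^2$-bundle over $\P^1$ has $(-K_P)^3=54$, so $M^2=6-\kappa$.
Write $\s_j\equiv u_j+m_jF$ with $u_1=2M-\G$ and $u_2=M-B$. The equality $\s_j^2=\kappa-2$ means that $2m_j=\kappa-2-u_j^2$.
In case $(\dag_5)$ we obtain
\[A^2=(5M-2\G)^2-5u_1^2+5(\kappa-2)=5M^2-\G^2+5(\kappa-2).\]
In case $(\dag_6)$ we obtain
\begin{align*}
A^2&=(6M-3B-2T)^2-6u_1^2-6u_2^2+12(\kappa-2)\\
&=6M^2-3B^2-2T^2+12(\kappa-2).
\end{align*}
Substituting $M^2=6-\kappa$ finishes the proof.
\end{proof}

\subsection{Case (A)}\label{ss:A}
Let $E$ be an elliptic curve and $S=E\times\P^1$, so that $\kappa=2$.
Write $\ell$ for a fiber of $S\to E$. The classes $\ell$ and $F$ generate $\Pic(S)$ modulo numerical equivalence.
Let $L$ be the pull-back of a general divisor of degree $3$ on $E$.
\begin{itemize}
\item For (A-1), let $B$ and $T$ be the graphs of maps $E\to\P^1$ of degrees $2$ and $3$. They are elliptic curves with $B^2=4$ and $T^2=6$, and $(\dag_6)$ holds since $L$ is general.
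\item For (A-2), let $\G$ be a smooth member of a very ample system of class $5\ell+2F$. It has $\G^2=20$ and genus $6$, and $(\dag_5)$ holds.
\end{itemize}
Proposition \ref{prop:main} gives del Pezzo fibrations $X$ with $(d,h^{1,2}(X))=(6,2)$ and $(5,6)$ respectively.
In both cases $A^2=0$ and $A.F=d$, so $A\equiv d\ell$.
Therefore $-K_X\sim S+2F$ is nef, and $(-K_X)^3=A^2+2d=2d$.
A $K_X$-trivial curve is not vertical, so it has negative degree on $S$ and lies in $S$.
Thus the $K_X$-trivial curves are exactly the curves $\ell$. So $X$ is almost Fano and $\Exc(\psi)=S\sim(-K_X)-2F$.

Finally we check that $\psi$ is a blowing-up. Put $I_m=\psi_*\mc O_X(-mS)$.
Since $-S$ is $\psi$-ample, $X=\Proj\bigoplus I_m$, and Kawamata--Viehweg vanishing gives $I_m/I_{m+1}=\psi_*\mc O_S(-mS)$.
For $m=0$, this says that $I_1$ is the ideal of a curve $C\simeq E$. We have $-K_{\ol X}.C=A.F=d$.
As $S\to C$ is a $\P^1$-bundle, $\bigoplus I_m/I_{m+1}$ is generated in degree one. So $I_m=I_1^m+I_k$ for all $k\ge m$.
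As $\bigoplus I_k$ is finitely generated, $I_k\subset I_1^m$ for $k\gg0$.
Hence $I_m=I_1^m$, and $\psi$ is the blowing-up along $C$.
This realizes both rows of TABLE \ref{table:A}. \qed

\subsection{Case (B)}\label{ss:B}
Take a pair $(b,t)$ from TABLE \ref{table:B}, and put $n=22-6b-4t$. Thus $n\in\{2,4,6,8,12,14\}$.
Let $S=S_{b,t}$ be the K3 surface of \S\ref{ss:K3}, so that $\kappa=0$.
By Lemma \ref{lem:K3}~(1), the classes $B$ and $T$ are represented by smooth curves, of genera $b$ and $t$.
Condition $(\dag_6)$ holds for $L=3B-T$.
Proposition \ref{prop:main} gives a del Pezzo fibration $\vp\colon X\to\P^1$ of degree $6$ with $S\in|-K_X|$ and
\[(-K_X)^3=A^2=n,\qquad h^{1,2}(X)=b+t,\qquad A\in15B-8T+\Z F.\]

By Lemma \ref{lem:K3}~(2), $A$ is ample. Hence $-K_X$ is nef and big. It is not ample, by Theorem \ref{thm:Fano}~(3).
If $\psi$ contracted a prime divisor $G$, then $A.G|_S=(-K_X)^2.G=0$, and so $G|_S=0$.
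This is impossible, since $\rho(X)=2$ and the restrictions of $-K_X$ and $F$ to $S$ are independent.
Thus $X$ is almost Fano and $\psi$ is small. It remains to identify $\vp^+\colon X^+\to V$.

\begin{lem}\label{lem:link}
One of the following holds.
\begin{enumerate}
\item[(i)] $\vp^+$ is a blowing-up with $(g,d)=(1,6)$. Either $n=8$, $V=B(4)$ and $D_X=3(-K_X)-2F$, or $D_X=\frac{12}n(-K_X)-F$ and $(n,V,h^{1,2}(X))$ is one of
\[(6,V(10),3),\qquad(4,V(9),4),\qquad(2,V(8),6).\]
\item[(ii)] $\vp^+$ is a conic bundle over $\P^2$ with $\deg\Delta=4$. Moreover, $n=14$ and $D_X=(-K_X)-F$.
\item[(iii)] $\vp^+$ is a del Pezzo fibration of degree $6$ over $\P^1$. Moreover, $n$ divides $12$, $D_X=\frac{12}n(-K_X)-F$, and $(n,h^{1,2}(X))\neq(6,3),(4,4)$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $\Pic(X^+)$ with $\Pic(X)$, and write $K$ for the canonical class.
A general fiber of $\vp$ contains a curve of degree $1$ on $-K$. So $-K$ and $F$ form a basis, by Theorem \ref{thm:Mori}.
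Since $K$ is pulled back from $\ol X$, the following formulas for $D=x(-K)-yF$ hold on $X^+$ as well as on $X$:
\[(-K)^2.D=nx-6y,\qquad(-K).D^2=x(nx-12y).\]
Let $H=z(-K)-yF$ be the pull-back of the ample generator of $\Pic(V)$.
On the flopped curves $H$ is positive and $F$ is negative, so $y>0$. Then $z>0$, as $(-K)^2.H\ge0$.
Note also that $V$ is rational of Picard rank $1$ if $\dim V\le2$, because $X$ is rational.

\smallskip
\textit{Suppose that $\dim V=3$}, and let $D=\Exc(\vp^+)$.
Since $n$ is even, $(-K).D^2=-2$ would force $x=\pm1$ and $n\equiv10\pmod{12}$.
Hence $\vp^+$ is the blowing-up of a smooth Fano threefold $V$ along a curve of genus $g\geq1$. Let $i$ be the index of $V$.
The classes $H$ and $-K=iH-D$ form a basis, so $y=1$. Thus
\[D=(iz-1)(-K)-iF,\qquad iH^3=(-K).H^2=z(nz-12).\]
The bound $0<iH^3\le22$ of Theorem \ref{thm:Fano}~(1) leaves only
\[(n,z,iH^3)=(14,1,2),\ (8,2,8),\ (6,3,18),\ (4,4,16),\ (2,7,14),\]
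with $i\le2$ in the first two cases and $i=1$ in the others.
For $(n,i)=(14,1)$, the class $D=-F$ is not effective.
For $(n,i)=(14,2)$ and $(8,1)$, the number $2g-2=(-K).D^2$ would be $-10$ and $-4$.
In the remaining four cases $(-K).D^2=0$ and $(-K)^2.D=6i$, so $(g,d)=(1,6)$.
Since $h^{1,2}(X)=h^{1,2}(V)+1$, we obtain (i).

\smallskip
\textit{Suppose that $V=\P^2$.}
Then $z(nz-12y)=(-K).H^2=2$. Hence $z=1$ and $n=12y+2$, that is, $n=14$ and $y=1$.
As $12-\deg\Delta=(-K)^2.H=8$, we obtain (ii).

\smallskip
\textit{Suppose that $V=\P^1$.}
Then $(-K).H^2=0$, so $nz=12y$. The degree of $\vp^+$ is $(-K)^2.H=6y\le9$. Hence $y=1$ and $z=12/n$.
On $X$ we have $F^3=0$, while on $X^+$ the transform of $F$ satisfies
\[(F^+)^3=(z(-K)-H)^3=nz^3-18z^2=-6z^2.\]
We apply Lemma \ref{lem:count} to the $\psi$-ample divisor $F$.
If $(n,h^{1,2}(X))=(6,3)$, then $W=V(4)$, $N=18$ and $6z^2-N=6$.
If $(n,h^{1,2}(X))=(4,4)$, then $W=V(3)$, $N=27$ and $6z^2-N=27$.
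Neither $6$ nor $27$ is a sum of terms from $0,7,26,63,\dots$. So both cases are excluded, and we obtain (iii).
\end{proof}

In the order of TABLE \ref{table:B}, our eight threefolds have
\[(n,h^{1,2}(X))=(8,3),\ (6,3),\ (4,4);\quad(14,2);\quad(12,2),\ (6,4),\ (4,3),\ (2,5).\]
The first three values are compatible only with (i) of Lemma \ref{lem:link}, the fourth only with (ii), and the last four only with (iii).
So each $X$ realizes its row of TABLE \ref{table:B}. Together with \S\ref{ss:A}, this proves Theorem \ref{Mainthm}. \qed

\begin{rem}
The last paragraph of the proof of Lemma \ref{lem:link} does not depend on how $X$ was constructed.
It therefore shows that No.~11 and No.~15 of \cite[Table~1]{Fuk19}, whose existence was left open there, do not occur.
\end{rem}

\end{document}
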